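\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,mathtools,amssymb,amsthm}
\usepackage[margin=1.02in]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=*,topsep=4pt,itemsep=3pt,parsep=0pt}
\numberwithin{equation}{section}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\dcl}{dcl}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\U}{\mathfrak C}
\newcommand{\Meas}[2]{\mathfrak{M}_{#1}(#2)}
\title{Idempotent generically stable measures on NIP semigroups and homogeneous spaces}
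\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Consider a definable Markov kernel in an NIP theory whose transition measures are generically stable, and whose random walks from different points are definable images of a single one. We prove that the kernel is idempotent if and only if this walk is exchangeable. The case of the translates of a measure on a group is Chernikov's solution of the Idempotent Measure problem for NIP groups~\cite{Chernikov}. The general case classifies the idempotent generically stable measures on type-definable homogeneous spaces and on type-definable semigroups. For semigroups we also reduce the classification to the case of groups in all NATP theories.
\end{abstract}

\section{Introduction}

The classical theory of idempotent probability measures is not confined to groups. On a compact group they are the Haar measures of closed subgroups~\cite{KI}. On a compact semigroup they have the form $\alpha*\eta*\beta$, where $\eta$ is the Haar measure of a compact subgroup and $\alpha,\beta$ are carried by idempotent elements~\cite{Pym,HR}. Both results reflect the behaviour of an idempotent Markov chain, which settles after one step in a class on which its transition probabilities are constant~\cite{Blackwell}.

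For Keisler measures the corresponding problem has been studied on groups. The Idempotent Measure problem~\cite[Problem~3.41]{CGK} asks if an idempotent frequency interpretation measure (fim measure) on a type-definable group must concentrate on its right stabilizer. Under NIP, the fim measures are the generically stable ones~\cite{HPS}. Positive answers were obtained for stable theories~\cite[Theorem~5.8]{CG}, abelian groups~\cite[Theorem~3.45]{CGK}, virtually solvable definable groups~\cite[Corollary~4.8]{Hoffmann}, and measures with positive commutator probability~\cite[Corollary~5.2]{HoffmannNil}. Chernikov~\cite[Theorem~1.1]{Chernikov} settled the problem for all NIP theories. Hoffmann~\cite{HoffmannNATP} then treated NSOP$_1$ theories and, in a later version, NATP theories. Outside definable groups, NIP alone is not enough: the variant for automorphism groups proposed in~\cite{GHK} fails in dense linear orders~\cite[Theorem~A.1]{Hoffmann}.

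We show that in Chernikov's theorem the group can be replaced by a hypothesis that involves no algebraic structure. A \emph{definable kernel} on a type-definable set $X$ is a uniformly definable family $(\nu_x)_{x\in X}$ of global measures on $X$. Write $\pi_{n,x}$ for the law of the first $n$ positions visited by the random walk that starts at $x$ and has these transition measures. The kernel is \emph{self-similar at} $o\in X$ if there is a definable family of maps $(f_t)$ such that, for every $x\in X$, some $f_t$ sends $\pi_{n,o}$ to $\pi_{n,x}$ for all $n$ (Definition~\ref{def:kernel}). The maps $f_t$ need not be injective, and the family need not be closed under composition.

\begin{theorem}\label{thm:main}
In an NIP theory, let $(\nu_x)_{x\in X}$ be a kernel that is definable over a small model $M$ and self-similar at $o$, and suppose that $\nu\coloneqq\nu_o$ is generically stable. Then $\nu$ is idempotent, i.e., $\int\nu_x\,d\nu(x)=\nu$, if and only if every $\pi_{n,o}$ is invariant under permutations of its coordinates. In this case $\nu_x$ concentrates on $\{y\in X:\nu_y=\nu_x\}$ for every $x$ realizing a type in the support of $\nu\res M$.
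\end{theorem}

Self-similarity cannot be omitted, even for types (Remark~\ref{rem:tree}). It is automatic for kernels that come from a transitive action. Suppose that a type-definable group $G$ acts transitively on a type-definable set $X$, and let $G_o$ be the stabilizer of $o\in X$. For a $G_o$-invariant definable measure $\nu$ on $X$, put $\nu_{go}\coloneqq g_*\nu$ and $\nu*\nu\coloneqq\int\nu_x\,d\nu(x)$.

\begin{theorem}\label{thm:homogeneous}
In an NIP theory, let $\nu$ be a global generically stable $G_o$-invariant measure on $X$, and let $H\coloneqq\{g\in G:g_*\nu=\nu\}$. Then $\nu*\nu=\nu$ if and only if $\nu$ concentrates on the orbit $Ho$. In this case $\nu$ is the only global $H$-invariant measure on $Ho$, and a definable set has positive measure if and only if finitely many of its $H$-translates cover $Ho$.
\end{theorem}

Nothing is assumed about $G_o$. For the action $g\cdot x=xg^{-1}$ of $G$ on itself, the equivalence is that of~\cite[Theorem~1.1]{Chernikov}.

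Next let $S$ be a type-definable semigroup. For an idempotent $e\in S$ put
\[
 A_e\coloneqq\{x\in S:xe=x,\ ex=e\},\qquad B_e\coloneqq\{y\in S:ey=y,\ ye=e\}.
\]
A \emph{Rees decomposition} of a global measure $\mu$ on $S$ is an expression $\mu=\alpha*\eta*\beta$ with $\alpha,\eta,\beta$ fim, such that for some type-definable subgroup $H\le S$ with identity $e$:
\begin{itemize}[topsep=4pt,itemsep=2pt]
\item $\eta$ concentrates on $H$ and is invariant under left and right translation by $H$;
\item $\alpha$ concentrates on $A_e$, $\beta$ concentrates on $B_e$, and $\beta*\alpha$ concentrates on $H$.
\end{itemize}

\begin{theorem}\label{thm:semigroup}
A global generically stable measure on a type-definable semigroup in an NIP theory is idempotent if and only if it has a Rees decomposition. In such a decomposition $H$ has finitely satisfiable generics (fsg), and multiplication is injective on $A_e\times H\times B_e$.
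\end{theorem}

Theorem~\ref{thm:main} also applies to operations that are associative only generically. This removes the ambient group from~\cite[Corollary~1.2]{Chernikov}.

\begin{corollary}\label{cor:types}
In an NIP theory, let $p$ be a global type generically stable over $M$, and let $(x,y)\mapsto xy$ be an $M$-definable map sending $p^{(2)}$ to $p$. Suppose that $(ab)c=a(bc)$ and $a\in\dcl(M,ab,b)$ for $(a,b,c)\models p^{(3)}\res M$. Then $(ab,b)\models p^{(2)}\res M$.
\end{corollary}

Outside NIP we reduce the problem for semigroups to the problem for groups. The antichain tree property (ATP) and positive maximality are recalled in Section~\ref{sec:outside}.

\begin{theorem}\label{thm:outside}
Let $S$ be a type-definable semigroup in a theory $T$. Suppose that every idempotent fim measure on a type-definable subgroup of $S$ concentrates on its right stabilizer. Then every idempotent fim measure on $S$ has a Rees decomposition, provided that one of the following holds:
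\begin{enumerate}
\item $T$ is NATP;
\item $S$ is definable, and $T$ is NSOP or is not positively maximal;
\item $S$ is commutative.
\end{enumerate}
\end{theorem}

By (i), the results of~\cite{HoffmannNATP} extend from groups to semigroups. In case (iii) the assumption on subgroups holds by~\cite[Theorem~3.45]{CGK}, and $A_e=B_e=\{e\}$. Hence, in any theory, an idempotent fim measure on a commutative type-definable semigroup is the invariant measure of a type-definable subgroup. We do not enlarge the class of theories in which the problem for groups is known to have a positive answer.

The main step is Lemma~\ref{lem:interleave}. However a walk is split into two subsequences, one of them is the image under some $f_t$ of a walk that is independent of the other. This takes the place of Chernikov's lemma on overlapping products~\cite[Lemma~3.6]{Chernikov}, whose proof uses many factorizations of a single word. Our proof is instead an induction that halves the number of intervals occupied by one subsequence, and it uses no multiplication. The passage from this lemma to symmetry by bounded alternation follows the idea of~\cite[Proposition~4.1]{Chernikov}.

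\section{Generically stable measures, couplings and kernels}

Let $\U$ be a monster model of a complete theory $T$. We assume NIP only where this is stated. The letter $M$ denotes a small model over which the objects under discussion are defined, and we enlarge it when convenient. Groups, semigroups and the sets on which they act live in finitely many variables, and all operations are restrictions of definable maps.

We write $\Meas{x}{M}$ for the compact space of Keisler measures over $M$ in the variables $x$, viewed as regular Borel measures on $S_x(M)$. The marginal of $\lambda$ on a subtuple $u$ is $\lambda|_u$. For a global measure $\mu$, let $P(\mu)$ be the set of realizations in $\U$ of the types in the support of $\mu\res M$.

A \emph{definable predicate} on an $M$-type-definable set is a real function that depends continuously on the type of its argument over $M$. Equivalently, it is a uniform limit of $M$-definable step functions. A nonnegative definable predicate with $\mu$-integral zero vanishes on $P(\mu)$. If $\mu$ is definable over $M$, the Morley product is given by $(\mu\otimes\lambda)(\varphi(x,y))=\int\mu(\varphi(x,b))\,d\lambda(b)$. We use it both for global $\lambda$ and for $\lambda\in\Meas{y}{M}$, and write $\mu^{(r)}$ for the Morley powers. Convolution on a semigroup is the pushforward of the Morley product under multiplication.

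\begin{definition}
A global measure $\mu$ definable over $M$ is \emph{fim over} $M$ if for every $\varphi(x;y)\in L(M)$, every $\varepsilon>0$ and all large $r$ there is an $M$-definable set $\Theta$ with $\mu^{(r)}(\Theta)>1-\varepsilon$ such that
\[
 \bigl|\Av(\bar a)(\varphi(x;c))-\mu(\varphi(x;c))\bigr|<\varepsilon\qquad\text{for all }\bar a\in\Theta\text{ and }c\in\U^y.
\]
Here $\Av(\bar a)=\frac1r\sum_i\delta_{a_i}$. The same then holds for definable predicates in place of $\varphi$.
\end{definition}

\begin{fact}\label{fact:fim}\leavevmode
\begin{enumerate}
\item Under NIP, a measure is fim over $M$ if and only if it is generically stable over $M$, i.e., definable over $M$ and finitely satisfiable in $M$~\cite[Theorem~3.2]{HPS}.
\item Morley products of definable measures are associative and commute with coordinatewise definable pushforwards. A fim measure commutes with every definable measure, and its definable pushforwards are fim~\cite[Fact~3.7 and Proposition~3.26]{CGK}. Morley products of measures fim over $M$ are fim over $M$~\cite[Theorem~1.3]{CGH}.
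\item Let $\mu$ be definable over $M$, let $\rho$ be fim over $M$, let $\lambda$ be a global measure, and let $h$ be an $M$-definable map. If $(x,y)\mapsto(h(x,y),y)$ sends $\mu\otimes\lambda$ to $\rho\otimes\lambda$, then $h(\cdot,b)_*\mu=\rho$ for all $b\in P(\lambda)$~\cite[Lemma~2.4]{Hoffmann}.
\item If a fim measure on a type-definable group concentrates on its right stabilizer $H$, then it is also left-$H$-invariant, and the type-definable group $H$ is fsg~\cite[Remarks~3.30 and~3.39]{CGK}.
\end{enumerate}
\end{fact}

A measure in variables $(w_i)_{i\geq1}$ is \emph{indiscernible} if its marginal on $(w_{i_1},\ldots,w_{i_m})$, for $i_1<\cdots<i_m$, depends only on $m$.

\begin{fact}[{\cite[Lemma~2.10]{HPS}}; see also~\cite{BY}]\label{fact:limit}
Assume NIP. If $\lambda$ is a measure over $M$ in variables $(w_i)_{i\geq1},t$ whose marginal on $(w_i)_{i\geq1}$ is indiscernible, then $\lambda(\psi(w_i;t))$ converges for every $\psi\in L(M)$.
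\end{fact}

We use three standard operations on measures over $M$. The third is the estimate behind~\cite[Lemma~2.5]{Hoffmann}; compare~\cite[Theorem~3.13]{CGK}.

\begin{lemma}\label{lem:couplings}\leavevmode
\begin{enumerate}
\item If $\lambda_1\in\Meas{xy}{M}$ and $\lambda_2\in\Meas{yz}{M}$ have the same marginal on $y$, they have a common extension in $\Meas{xyz}{M}$.
\item If $W\subseteq\U^{xy}$ is $M$-type-definable and $\lambda\in\Meas{x}{M}$ concentrates on its projection, then $\lambda$ extends to a measure concentrating on $W$.
\item Let $\rho$ be fim over $M$, let $\varphi(x,y)\in L(M)$ and let $\varepsilon>0$. For all large $r$, every $\lambda\in\Meas{x_1\ldots x_ry}{M}$ with $\lambda|_{x_1\ldots x_r}=\rho^{(r)}\res M$ satisfies
\[
 \Bigl|\frac1r\sum_{i=1}^r\lambda(\varphi(x_i,y))-(\rho\otimes\lambda|_y)(\varphi)\Bigr|\le2\varepsilon .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
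(i) Let $F_1(x,y)$ and $F_2(y,z)$ be $M$-definable step functions with $F_1+F_2\geq0$. Then $\inf_xF_1$ and $\inf_zF_2$ are definable step functions of $y$ with nonnegative sum, so $\lambda_1(F_1)+\lambda_2(F_2)\geq0$. Thus $F_1+F_2\mapsto\lambda_1(F_1)+\lambda_2(F_2)$ is a well-defined positive functional on a subspace of $C(S_{xyz}(M))$ containing the constants. Extend it by Hahn--Banach.

(ii) A continuous surjection of compact Hausdorff spaces induces a surjection on regular probability measures.

(iii) The function $\bigl|\frac1r\sum_i\1_{\varphi(x_i,y)}-\rho(\varphi(x,y))\bigr|$ is at most $\varepsilon$ when $\bar x\in\Theta$ and at most $1$ otherwise. Integrate it against $\lambda$.
\end{proof}

\begin{definition}\label{def:kernel}
Let $X$ be $M$-type-definable. A \emph{kernel definable over} $M$ is a family $(\nu_x)_{x\in X}$ of global measures concentrating on $X$ such that $(x,c)\mapsto\nu_x(\varphi(y;c))$ is a definable predicate on $X\times\U^z$ for each $\varphi(y;z)\in L(M)$. By uniform approximation, integration against $\nu_x$ takes definable predicates to definable predicates. So we can define global measures $\pi_{n,x}$ on $X^n$ by
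\[
 \pi_{n,x}(\varphi(\bar y;c))\coloneqq\int\!\cdots\!\int\1_{\varphi(y_1,\ldots,y_n;c)}\,d\nu_{y_{n-1}}(y_n)\cdots d\nu_{y_1}(y_2)\,d\nu_x(y_1),
\]
and this is a definable predicate in $(x,c)$.

Let $o\in X(M)$, and put $\nu\coloneqq\nu_o$ and $\pi_n\coloneqq\pi_{n,o}$. The kernel is \emph{self-similar at} $o$ if there are an $M$-definable map $(t,y)\mapsto f_t(y)$ and an $M$-type-definable set $Z$ such that the set
\[
 W\coloneqq\{(x,t)\in X\times Z:(f_t)_*\pi_n=\pi_{n,x}\text{ for all }n\}
\]
projects onto $X$. Here $f_t$ acts coordinatewise.
\end{definition}

The set $W$ is $M$-type-definable, since it is given by universally quantified equalities of definable predicates. For a finite linear order $K$, we write $\pi_K$ for $\pi_{|K|}$ in variables indexed by $K$.

\begin{lemma}\label{lem:actions}
Let a type-definable monoid $S$ act on $X=So$. Let $\nu$ be a measure on $X$, definable over $M$, such that $s_*\nu$ depends only on $so$. Then $\nu_{so}\coloneqq s_*\nu$ is a definable kernel, self-similar at $o$ with $Z=S$ and $f_s(y)=sy$.
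\end{lemma}
\begin{proof}
The function $(s,c)\mapsto\nu(\varphi(sy;c))$ is a definable predicate. By $M$-invariance and the assumption on $\nu$, it depends only on the type of $(so,c)$ over $M$. The map of type spaces induced by $(s,c)\mapsto(so,c)$ is a continuous surjection of compact Hausdorff spaces, hence a quotient map. So the kernel is definable. Since $s_*\nu_x=\nu_{sx}$ for all $s$ and $x$, induction on $n$ gives $s_*\pi_{n,x}=\pi_{n,sx}$.
\end{proof}

\begin{lemma}\label{lem:walks}
Let $(\nu_x)_{x\in X}$ be a definable kernel, self-similar at $o$.
\begin{enumerate}
\item If $\nu$ is idempotent, then the marginal of $\pi_K$ on any $I\subseteq K$ is $\pi_I$.
\item If $T$ is NIP and $\nu$ is generically stable, then all $\pi_n$ are fim over some small model.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Idempotence says that the two marginals of $\pi_2$ coincide. Applying the maps $f_t$, the same holds for each $\pi_{2,x}$. Thus $\int\nu_y\,d\nu_x(y)=\nu_x$ for all $x\in X$. Hence any variable that does not occur in $\varphi$ can be deleted from the integral defining $\pi_n(\varphi)$.

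(ii) We show by induction on $n$ that $\pi_n$ can be approximated by finitely supported measures, uniformly on the instances of any given formula. For $n=1$ this holds because $\nu$ is fim. Given $\varphi(y,\bar y;z)$, let $F(y,c)\coloneqq\pi_{n,y}(\varphi(y,\bar y;c))$. Since $\nu$ is fim, there are $a_1,\ldots,a_r\in X$ such that $\pi_{n+1}(\varphi(y,\bar y;c))=\int F(y,c)\,d\nu(y)$ is within $\varepsilon$ of $\frac1r\sum_jF(a_j,c)$ for all $c$. Choose $t_j$ with $(a_j,t_j)\in W$. Then $F(a_j,c)=\pi_n(\varphi(a_j,f_{t_j}(\bar y);c))$, and the induction hypothesis applies to these formulas.

So each $\pi_n$ is finitely satisfiable in a small model containing $M$ and the supports of the approximations. It is also definable, and Fact~\ref{fact:fim}(i) applies.
\end{proof}

\section{Interleaved subsequences of self-similar walks}

In this section $T$ is arbitrary. Fix a kernel that is definable over $M$ and self-similar at $o$, with $f$, $Z$ and $W$ as in Definition~\ref{def:kernel}. Assume that $\nu$ is idempotent and that every $\pi_n$ is fim over $M$. All equalities of measures in this section are over $M$.

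\begin{lemma}\label{lem:interleave}
Let $K=I\sqcup J$ be a partition of a finite linear order. There is a measure $\lambda$ over $M$ in variables $x_K=(x_k)_{k\in K}$, $v=(v_j)_{j\in J}$ and $t$ such that:
\begin{enumerate}
\item $\lambda|_{x_K}=\pi_K$;
\item $\lambda|_{v,x_I}=\pi_J\otimes\pi_I$;
\item $\lambda$ concentrates on the set where $t\in Z$ and $x_J=f_t(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call the maximal subsets of $J$ that are convex in $K$ the \emph{runs} of $J$. Define the \emph{rank} of $J$ in $K$ to be $0$ if $J$ is a final segment of $K$, and to be the number of runs otherwise. We argue by induction on the rank, for all $K$ simultaneously.

Suppose that $J$ is a final segment. Let $x_*$ be the last coordinate of $x_I$, or $o$ if $I$ is empty. By Lemma~\ref{lem:couplings}(ii), extend $\pi_I$ to a measure $\lambda'$ in $(x_I,t)$ concentrating on $(x_*,t)\in W$. Take $\pi_J\otimes\lambda'$ in the variables $(v,x_I,t)$, and push it forward by adjoining $x_J\coloneqq f_t(v)$. The resulting measure $\lambda$ satisfies (ii) and (iii). It satisfies (i) because, for $\varphi\in L(M)$,
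\[
 \lambda(\varphi(x_I,x_J))=\int\bigl((f_t)_*\pi_J\bigr)(\varphi(x_I,\cdot))\,d\lambda'
 =\int\pi_{|J|,x_*}(\varphi(x_I,\cdot))\,d\pi_I=\pi_K(\varphi).
\]

Now let $J$ have rank $g\geq1$, with runs $J_1<\cdots<J_g$. Fix $R\geq1$. Form a linear order $\widetilde K$ from $K$ by replacing each $J_l$ with $R$ consecutive copies of itself, arranged as
\[
 J_l^1<J_l^2<\cdots<J_l^R\quad\text{for odd }l,\qquad
 J_l^R<\cdots<J_l^2<J_l^1\quad\text{for even }l.
\]
The order inside each copy is unchanged. Put $J^r\coloneqq J_1^r\cup\cdots\cup J_g^r$ and $K^r\coloneqq J^1\cup\cdots\cup J^r$, with $K^0\coloneqq\emptyset$. Thus $\widetilde K=I\sqcup K^R$, and each $I\sqcup J^r$ is isomorphic to $I\sqcup J$ by a map fixing $I$.

The rank of $J^r$ in $K^r$ is less than $g$. Indeed, if $g=1$, then $J^r$ is a final segment of $K^r$. If $g\geq2$, then no element of $K^r$ lies between $J_l^r$ and $J_{l+1}^r$ for odd $l<g$. So $J^r$ has at most $\lceil g/2\rceil<g$ runs in $K^r$.

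\begin{claim}\label{cl:copies}
For $0\le r\le R$ there is a measure $\omega_r$ in variables $x_{K^r},v^1,\ldots,v^r,t^1,\ldots,t^r$ with marginal $\pi_{K^r}$ on $x_{K^r}$ and marginal $(\pi_J)^{(r)}$ on $(v^1,\ldots,v^r)$, which concentrates on $t^q\in Z$ and $x_{J^q}=f_{t^q}(v^q)$ for all $q\le r$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:copies}]
The case $r=0$ is trivial. Given $\omega_{r-1}$, consider $\pi_J\otimes\omega_{r-1}$, where the first factor is in the new variables $v^r$. The induction hypothesis of the lemma applies to $K^r=K^{r-1}\sqcup J^r$ and gives a second measure, in the variables $x_{K^r},v^r,t^r$. The variables shared by the two measures are $v^r$ and $x_{K^{r-1}}$, and both have marginal $\pi_J\otimes\pi_{K^{r-1}}$ on them. Let $\omega_r$ be a common extension, as in Lemma~\ref{lem:couplings}(i). The first measure gives the required marginal on $(v^1,\ldots,v^r)$ and the conditions for $q<r$. The second gives the marginal on $x_{K^r}$ and the condition for $q=r$.
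\end{proof}

By Lemma~\ref{lem:walks}(i), the measures $\omega_R$ and $\pi_{\widetilde K}$ agree on $x_{K^R}$. Let $\omega$ be a common extension. Identifying each $I\sqcup J^r$ with $K$, put
\[
 \lambda_R\coloneqq\frac1R\sum_{r=1}^R\omega|_{x_{I\cup J^r},\,v^r,\,t^r}.
\]
Every summand satisfies (i), by Lemma~\ref{lem:walks}(i), and satisfies (iii). Hence so does $\lambda_R$. Under $\omega$, the tuple $(v^1,\ldots,v^R)$ has law $(\pi_J)^{(R)}$ and $x_I$ has law $\pi_I$. Since $\pi_J$ is fim, Lemma~\ref{lem:couplings}(iii) shows that $\lambda_R|_{v,x_I}\to\pi_J\otimes\pi_I$ as $R\to\infty$. Conditions (i) and (iii) are closed, so any cluster point of $(\lambda_R)_{R\geq1}$ is as required.
\end{proof}

\section{Invariance under permutations}

\begin{proposition}\label{prop:exchange}
Under the assumptions of Theorem~\ref{thm:main}, if $\nu$ is idempotent, then each $\pi_n$ is invariant under permutations of its coordinates.
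\end{proposition}
\begin{proof}
Fix $1\le k<n$ and $\varphi(y_1,\ldots,y_n)\in L(\U)$, and let $\varphi'$ be obtained by interchanging $y_k$ and $y_{k+1}$. It suffices to prove $\pi_n(\varphi)=\pi_n(\varphi')$. Using Lemma~\ref{lem:walks}(ii), enlarge $M$ so that $\varphi\in L(M)$ and all $\pi_m$ are fim over $M$.

For $N\geq1$, order $K\coloneqq\{1,\ldots,N\}\times\{1,\ldots,n\}$ lexicographically and let
\[
 J\coloneqq\{(i,k):i\text{ odd}\}\cup\{(i,k+1):i\text{ even}\},\qquad I\coloneqq K\setminus J.
\]
Let $\lambda_N$ be given by Lemma~\ref{lem:interleave}. Let $w_i$ consist of the $n-1$ variables $x_{(i,l)}$ with $(i,l)\in I$, in increasing order, followed by the $i$-th coordinate of $v$. For $w=(u_1,\ldots,u_{n-1},s)$ put
\[
 \psi(w;t)\coloneqq\varphi(u_1,\ldots,u_{k-1},f_t(s),u_k,\ldots,u_{n-1}).
\]
By parts (i) and (iii) of Lemma~\ref{lem:interleave} and by Lemma~\ref{lem:walks}(i), for $i\le N$ we have
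\begin{equation}\label{eq:alternate}
 \lambda_N(\psi(w_i;t))=
 \begin{cases}
  \pi_n(\varphi)&i\text{ odd},\\
  \pi_n(\varphi')&i\text{ even}.
 \end{cases}
\end{equation}
By part (ii) of Lemma~\ref{lem:interleave} and again by Lemma~\ref{lem:walks}(i), for $i_1<\cdots<i_m\le N$ the marginal of $\lambda_N$ on $(w_{i_1},\ldots,w_{i_m})$ is $\pi_m\otimes\pi_{m(n-1)}$, with the variables arranged in a way that depends only on $m$.

By compactness there is a measure over $M$ in $(w_i)_{i\geq1},t$ that has these marginals and satisfies~\eqref{eq:alternate} for all $i$. Its marginal on $(w_i)_{i\geq1}$ is indiscernible. By Fact~\ref{fact:limit}, the two values in~\eqref{eq:alternate} are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\pi_2$ is symmetric, then its marginals $\nu$ and $\int\nu_x\,d\nu(x)$ agree. The converse is Proposition~\ref{prop:exchange}. It remains to prove the last assertion, so assume that all $\pi_n$ are symmetric.

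By definition, $\int F\,d\pi_{r+1}=\iint F(x_1,\ldots,x_r,y)\,d\nu_{x_r}(y)\,d\pi_r$ for every definable predicate $F$. Both $\pi_{r+1}$ and $\pi_r$ are invariant under interchanging $x_1$ and $x_r$, so this remains true with $\nu_{x_1}$ in place of $\nu_{x_r}$. Induction on $r$ gives
\begin{equation}\label{eq:mixture}
 \int F\,d\pi_{r+1}=\iint F(x,\bar y)\,d\nu_x^{(r)}(\bar y)\,d\nu(x).
\end{equation}
Fix $\varphi(y;z)\in L$, and for $\bar y=(y_1,\ldots,y_r)$ consider the definable predicates
\begin{align*}
 d_\varphi(x,x')&\coloneqq\sup_c\bigl|\nu_x(\varphi(y;c))-\nu_{x'}(\varphi(y;c))\bigr|,\\
 D_r(x,\bar y)&\coloneqq\sup_c\bigl|\Av(\bar y)(\varphi(y;c))-\nu_x(\varphi(y;c))\bigr|.
\end{align*}
Each $\nu_x$ has the form $(f_t)_*\nu$. Apply the fim property of $\nu$ to the formula $\varphi(f_t(y);z)$, with parameter variables $(t,z)$. It gives $\varepsilon_r\to0$ such that $\int D_r(x,\bar y)\,d\nu_x^{(r)}(\bar y)\le\varepsilon_r$ for all $x\in X$. By~\eqref{eq:mixture}, $\int D_r\,d\pi_{r+1}\le\varepsilon_r$.

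Now integrate $d_\varphi(x,x')\le D_r(x,\bar y)+D_r(x',\bar y)$ against $\pi_{r+2}$. This gives $\int d_\varphi\,d\pi_2\le2\varepsilon_r$ for all $r$, so $\int d_\varphi\,d\pi_2=0$. The nonnegative definable predicate $x\mapsto\int d_\varphi(x,y)\,d\nu_x(y)$ therefore vanishes on $P(\nu)$. Hence, for $x\in P(\nu)$, the measure $\nu_x$ concentrates on the common zero set of the predicates $d_\varphi(x,\cdot)$. This set is $\{y\in X:\nu_y=\nu_x\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:types}]
We may assume that $p$ is not realized. Let $P\coloneqq P(p)$, and let $X\coloneqq P\sqcup\{o\}$ for a tuple $o$ from $M$. For $a\in P$, write $pa$ for the pushforward of $p$ under $f_a\colon y\mapsto ya$, and let $f_o$ be the identity. Then $\nu_o\coloneqq p$ and $\nu_a\coloneqq pa$ form a definable kernel on $X$, and $\nu_o$ is idempotent.

To check self-similarity, let $(c_i)$ be a Morley sequence in $p$ over $\U$, and put $y_1\coloneqq c_1$ and $y_{i+1}\coloneqq c_{i+1}y_i$. Then $(y_1,\ldots,y_n)$ realizes $\pi_n$. For $a\in P$ we have $(c_{i+1},y_i,a)\models p^{(3)}\res M$, so $y_{i+1}a=c_{i+1}(y_ia)$. Thus $(y_1a,\ldots,y_na)$ realizes $\pi_{n,a}$. Theorem~\ref{thm:main} now gives $p(ab)=pb$ whenever $(a,b)\models p^{(2)}\res M$.

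Let $h$ be an $M$-definable map with $h(ab,b)=a$ for all such pairs. If $c\models p$, then $(ca,b)\models p^{(2)}\res M$, so $h(c(ab),b)=h((ca)b,b)=ca$. Therefore
\[
 pa=h(\cdot,b)_*\bigl(p(ab)\bigr)=h(\cdot,b)_*(pb).
\]
Given $a,a'\in P$, we can use the same $b\models p\res Maa'$ for both, so $pa=pa'$. For any small $N\supseteq M$ and $a\models p\res N$, we have $(pa)\res N=p\res N$. Hence $pa=p$ for every $a\in P$, which is the assertion.
\end{proof}

\begin{remark}\label{rem:tree}
The theory of dense meet-trees is NIP and has quantifier elimination~\cite[\S2.3.1]{Simon}. Let $p_x$ be the global type of an element $y>x$ such that $y\wedge c=x$ for all $c>x$ in $\U$. These types are generically stable and form a definable kernel. Two steps from $x$ again lead into a new cone above $x$, so $\int p_y\,dp_x(y)=p_x$. But the walks are strictly increasing, hence not exchangeable. So Theorem~\ref{thm:main} fails without self-similarity.
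\end{remark}

\section{Concentration on an orbit of the stabilizer}

The uniqueness assertion in Theorem~\ref{thm:homogeneous} rests on the following lemma, which holds in any theory.

\begin{lemma}\label{lem:unique}
Let a type-definable group $H$ act transitively on a type-definable set $Y$, and let $\nu$ be an $H$-invariant fim measure on $Y$. Let $D$ be definable and let $\gamma\geq0$. Suppose that for all $m$ and all $g_1,\ldots,g_m\in H$ there is $y\in Y$ with $|\{j:g_jy\in D\}|\geq\gamma m$. Then $\nu(D)\geq\gamma$.
\end{lemma}
\begin{proof}
Choose $M$ over which everything is defined and $\nu$ is fim. For $\bar y\in Y^n$ put
\[
 F_n(\bar y)\coloneqq\max_{g\in H}|\{i:gy_i\in D\}|,\qquad c_n\coloneqq\int F_n\,d\nu^{(n)}.
\]
For an $M$-definable set $\theta\supseteq H$, let $F_n^\theta$ be the definable step function obtained by maximizing over $g\in\theta$ instead. By saturation, $F_n$ is the infimum of this directed family. By regularity, integrals of $F_n$ are the infima of the corresponding integrals of the $F_n^\theta$.

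The fim property for the formula $gy\in D$, together with invariance of $\nu$, shows that $F_n\le n(\nu(D)+\varepsilon)$ outside a set of measure at most $\varepsilon$, for all large $n$. Thus $\limsup_n c_n/n\le\nu(D)$. It suffices to prove that $c_{n+1}\geq c_n+\gamma$ for $n\geq1$.

The function $F_{n+1}$ is invariant under the diagonal action of $H$. Since $\nu^{(n)}$ is invariant and $H$ is transitive, $\int F_{n+1}(\bar y,y)\,d\nu^{(n)}(\bar y)$ does not depend on $y\in Y$. The definable predicates $y\mapsto\int F_{n+1}^\theta(\bar y,y)\,d\nu^{(n)}(\bar y)$ decrease to this constant, and they do so uniformly on $Y$ by Dini's theorem. Integrating in $y$ shows that the constant is $c_{n+1}$.

Fix $\varepsilon>0$, and choose $\theta$ for which this predicate is at most $c_{n+1}+\varepsilon$ on $Y$. For large $m$ there are $\bar b_1,\ldots,\bar b_m\in Y^n$ such that
\[
 \frac1m\sum_jF_{n+1}^\theta(\bar b_j,y)\le c_{n+1}+2\varepsilon\ \text{ for all }y\in Y,
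 \qquad \frac1m\sum_jF_n(\bar b_j)\geq c_n-\varepsilon .
\]
Indeed, since $\nu^{(n)}$ is fim, the first condition holds on a set whose $\nu^{(nm)}$-measure tends to one. The average in the second condition lies in $[0,n]$ and has mean $c_n$, so for large $m$ the second condition cannot fail throughout that set.

Choose $g_j\in H$ attaining $F_n(\bar b_j)$, and let $y$ be given by the hypothesis. Since $F_{n+1}^\theta(\bar b_j,y)\geq F_n(\bar b_j)+\1_D(g_jy)$, we obtain $c_{n+1}+2\varepsilon\geq c_n-\varepsilon+\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homogeneous}]
The group $H$ contains $G_o$, and it is type-definable because $\nu$ is definable. By Lemma~\ref{lem:actions}, the kernel $(\nu_x)$ is definable and self-similar at $o$. If $\nu$ concentrates on $Ho$, then $\nu_x=\nu$ for $\nu$-almost all $x$, so $\nu*\nu=\nu$.

Conversely, suppose that $\nu*\nu=\nu$ and choose $x=go\in P(\nu)$. By Theorem~\ref{thm:main}, $g_*\nu=\nu_x$ concentrates on $\{y:\nu_y=\nu_x\}=gHo$. Hence $\nu$ concentrates on $Y\coloneqq Ho$.

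Let $\nu'$ be any global $H$-invariant measure on $Y$ and let $D$ be definable. The function $y\mapsto|\{j\le m:g_jy\in D\}|$ has $\nu'$-mean $m\nu'(D)$. So Lemma~\ref{lem:unique} gives $\nu(D)\geq\nu'(D)$. Taking complements, $\nu=\nu'$.

If no finite family of $H$-translates of $D$ covers $Y$, then Lemma~\ref{lem:unique} applies to the complement of $D$ with $\gamma=1$, and $\nu(D)=0$. If some finite family does cover $Y$, then $\nu(D)>0$ by invariance.
\end{proof}

\section{Rees decompositions}

Let $S$ be a type-definable semigroup and let $\mu$ be an idempotent measure on $S$, fim over $M$. Let $S^1$ be the type-definable monoid obtained by adjoining an identity. Apply Lemma~\ref{lem:actions} to the left action of $S^1$ on itself, with $o=1$. We get the self-similar kernel $\nu_x=\delta_x*\mu$. Here $\pi_n$ is the law of $(a_1,a_1a_2,\ldots,a_1\cdots a_n)$ under $\mu^{(n)}$. It is therefore fim over $M$ in any theory, by Fact~\ref{fact:fim}(ii).

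The next identity is proved for groups in~\cite[Lemma~3.1]{Hoffmann} and~\cite[Lemma~3.4]{Chernikov}. We repeat the argument to confirm that it does not use inverses.

\begin{lemma}\label{lem:sandwich}
If $c\in P(\mu)$, then $\mu*\delta_c*\mu=\mu$.
\end{lemma}
\begin{proof}
Let $\tau$ be the law of $(y,xyz)$ under $\mu^{(3)}$. By idempotence, each pair $(x_i,x_0\cdots x_{r+1})$ with $1\le i\le r$ has law $\tau$ under $\mu^{(r+2)}$. Lemma~\ref{lem:couplings}(iii), applied over every small model containing $M$, gives $\tau=\mu^{(2)}$. Now use symmetry of the Morley powers and Fact~\ref{fact:fim}(iii).
\end{proof}

Consider the following condition, which is automatic in a group:
\begin{equation}\label{eq:green}
 \mu^{(2)}\text{ concentrates on }\{(a,b):a\in abS^1\text{ and }b\in S^1ab\}.
\end{equation}
The construction of the idempotent $e$ below is the classical one of Miller and Clifford~\cite{MC}.

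\begin{proposition}\label{prop:rees}
Suppose that~\eqref{eq:green} holds, and that every idempotent fim measure on a type-definable subgroup of $S$ concentrates on its right stabilizer. Then $\mu$ has a Rees decomposition.
\end{proposition}
\begin{proof}
Fix $(a,b)\in P(\mu^{(2)})$. Then $a,b,ab\in P(\mu)$, and there are $p,q\in S^1$ with $a=abp$ and $b=qab$. Put $e\coloneqq bp=qabp=qa$. Then $ae=a$, $eb=b$ and $e^2=qae=e$. Let $G$ be the group of units of the monoid $eSe$. It is type-definable, and its inversion is relatively definable by compactness.

Since $a,b\in P(\mu)$, definability of $\mu$ and~\eqref{eq:green} show that $\mu$ concentrates on the set of $x$ with
\[
 x\in xaS^1,\qquad b\in bxS^1,\qquad x\in S^1bx,\qquad a\in S^1xa.
\]
For such $x$ we have $e\in bS^1=bxS^1=bxaS^1$ and $e\in S^1a=S^1xa=S^1bxa$. The element $bxa$ lies in $eSe$, and if $(bxa)s=e$, then $(bxa)(ese)=e$. The same holds on the other side. So $bxa\in G$.

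Define fim measures
\[
 \alpha_0\coloneqq\mu*\delta_a,\qquad \eta\coloneqq\delta_b*\mu*\delta_a,\qquad \beta_0\coloneqq\delta_b*\mu .
\]
Idempotence and Lemma~\ref{lem:sandwich}, applied to $a$, $b$ and $ab$, give
\begin{equation}\label{eq:relations}
 \eta*\eta=\eta*\alpha_0=\beta_0*\eta=\beta_0*\alpha_0=\eta,\qquad \alpha_0*\eta*\beta_0=\mu .
\end{equation}
Thus $\eta$ is an idempotent fim measure on $G$. By hypothesis and Fact~\ref{fact:fim}(iv), it concentrates on a type-definable subgroup $H\le G$ and is $H$-invariant on both sides.

By~\eqref{eq:relations}, $\eta\otimes\alpha_0$ concentrates on the pairs $(h,z)$ with $h\in H$ and $hz\in H$. For these, $ez=h^{-1}(hz)\in H$. So $\alpha_0$ concentrates on $\{z:ze=z,\ ez\in H\}$. Likewise $\beta_0$ concentrates on $\{w:ew=w,\ we\in H\}$. On these two sets define
\[
 \xi(z)\coloneqq z(ez)^{-1}\in A_e,\qquad \zeta(w)\coloneqq(we)^{-1}w\in B_e .
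\]
The measures $\alpha\coloneqq\xi_*\alpha_0$ and $\beta\coloneqq\zeta_*\beta_0$ are fim.

Since $z=\xi(z)(ez)$ and $ez\in H$, we have $\delta_z*\eta=\delta_{\xi(z)}*\eta$. Fim measures commute, so integrating in $z$ gives $\alpha_0*\eta=\alpha*\eta$. Symmetrically, $\eta*\beta_0=\eta*\beta$. Hence $\mu=\alpha*\eta*\beta$. Finally, $\zeta(w)\xi(z)=(we)^{-1}(wz)(ez)^{-1}$, and $\beta_0\otimes\alpha_0$ concentrates on $wz\in H$ by~\eqref{eq:relations}. So $\beta*\alpha$ concentrates on $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semigroup}]
Let $\mu$ be idempotent. By Theorem~\ref{thm:main}, the law $\pi_2$ of $(a,ab)$ is symmetric. It concentrates on $x_2\in x_1S^1$, hence also on $x_1\in x_2S^1$. This is the first half of~\eqref{eq:green}, and the second half follows by passing to the opposite semigroup. The assumption on subgroups in Proposition~\ref{prop:rees} holds by Theorem~\ref{thm:homogeneous}. So $\mu$ has a Rees decomposition.

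Conversely, in a Rees decomposition $\beta*\alpha$ concentrates on $H$. Hence $\eta*(\beta*\alpha)*\eta=\eta$, and $\alpha*\eta*\beta$ is idempotent. The group $H$ is fsg by Fact~\ref{fact:fim}(iv). If $z=xhy$ with $(x,h,y)\in A_e\times H\times B_e$, then $h=eze$, $x=zh^{-1}$ and $y=h^{-1}z$, which proves injectivity.
\end{proof}

\begin{remark}
The factors constructed above are definable pushforwards of $\mu$, so they are types if $\mu$ is a type. For example, over an algebraically closed field, the generic type of the $2\times2$ matrices of rank one is idempotent, and $H$ is isomorphic to the multiplicative group. Over any small set, two realizations of this type can have product zero. So, in contrast with the compact case, $\mu$ need not concentrate on a type-definable completely simple subsemigroup.
\end{remark}

\section{Semigroups outside NIP}\label{sec:outside}

A theory has \emph{ATP}~\cite{AKL} if there are $\varphi(x;y)$ and $(b_\sigma)_{\sigma\in2^{<\omega}}$ such that a set of instances $\varphi(x;b_\sigma)$ is consistent exactly when its indices form an antichain. Otherwise it is \emph{NATP}. It is \emph{positively maximal}~\cite{Bailetti} if there is $\varphi(x;y)$ such that, for every $n$, there are $(b_A)_{A\subseteq\{1,\ldots,n\}}$ for which a nonempty set of instances $\{\varphi(x;b_A):A\in\mathcal A\}$ is consistent exactly when $\bigcap\mathcal A\neq\emptyset$. The relevance of ATP was suggested by~\cite{HoffmannNATP}.

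We keep the notation of the previous section, with $T$ arbitrary.

\begin{proposition}\label{prop:patterns}
If~\eqref{eq:green} fails, then $T$ has ATP. If in addition $S$ is definable, then $T$ has the strict order property and is positively maximal.
\end{proposition}
\begin{proof}
Write $x\le y$ for $y\in xS^1$. This is a type-definable preorder on $S^1$, and left multiplication preserves it. Each $\pi_n$ concentrates on $\le$-increasing tuples. After passing to the opposite semigroup if necessary, $\pi_2$ does not concentrate on $x_2\le x_1$. So there is $\theta(x,y)\in L(M)$, implied by $x\le y$, with $\varepsilon\coloneqq\pi_2(\neg\theta(x_2,x_1))>0$.

Write $x\ll y$ if there are $x',y'$ with $x\le x'\le y'\le y$ and $\neg\theta(y',x')$. This relation is type-definable and transitive, and it is incompatible with $y\le x$. A \emph{shuffle} of two sequences is an arrangement of their terms in one sequence that respects the order of each.

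\begin{claim}\label{cl:shuffles}
For every $m$ there are $u_1\ll\cdots\ll u_m$ and $v_1\le\cdots\le v_m$ in $S$ with the following property. For each pattern of shuffling, there is $t\in S^1$ for which that shuffle of $(u_i)$ and $(tv_j)$ is $\le$-increasing, and there is $s\in S^1$ for which that shuffle of $(su_i)$ and $(v_j)$ is $\le$-increasing.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:shuffles}]
Choose $N$ with $\varepsilon(N-1)\geq m$, and consider $\pi_N\otimes\pi_N$ in variables $(\bar v,\bar u)$. For each pattern, the existence of $t$ is a type-definable condition on $(\bar v,\bar u)$. It has measure one by Lemma~\ref{lem:interleave}. The same holds for $s$, because $\pi_N$ commutes with itself. So all these conditions hold on $P(\pi_N\otimes\pi_N)$.

The number of $i<N$ with $\neg\theta(u_{i+1},u_i)$ has mean $\varepsilon(N-1)$. Choose a point of $P(\pi_N\otimes\pi_N)$ with at least $m$ such indices. Keep the $u_i$ for $m$ of these indices, and any $m$ of the $v_j$. Every shuffle of the subsequences extends to a shuffle of the full sequences, which proves the claim.
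\end{proof}

\emph{The antichain tree property.} Let $\Phi(t;u,u',v)$ be the partial type saying that $t\in S^1$ and $u\le tv\le u'$. The conditions
\[
 \Phi(t;u,u',v),\qquad\Phi(t;w,w',v'),\qquad w'\ll u,\qquad v\le v'
\]
are jointly inconsistent, since they imply $u\le tv\le tv'\le w'$. By compactness, they remain inconsistent when $\Phi$ is replaced by a suitable formula $\varphi$ that it implies.

Fix a finite binary tree with $n$ nodes, and apply Claim~\ref{cl:shuffles} with $m=2n$. Let $i(\sigma)$ and $j(\sigma)$ be the positions of the node $\sigma$ in the left-to-right preorder and postorder traversals. These two orders agree on incomparable pairs and disagree on distinct comparable pairs. Put
\[
 b_\sigma\coloneqq(u_{2i(\sigma)-1},u_{2i(\sigma)},v_{j(\sigma)}).
\]
For an antichain, there is a shuffle that places $tv_{j(\sigma)}$ between $u_{2i(\sigma)-1}$ and $u_{2i(\sigma)}$ for each of its nodes $\sigma$. So the corresponding instances of $\varphi$ are consistent. If $\sigma$ is a proper initial segment of $\tau$, then $u_{2i(\sigma)}\ll u_{2i(\tau)-1}$ and $v_{j(\tau)}\le v_{j(\sigma)}$. So $\varphi(t;b_\tau)\wedge\varphi(t;b_\sigma)$ is inconsistent. By compactness, $T$ has ATP.

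\emph{Definable semigroups.} Now $\le$ is definable and has arbitrarily long strict chains, so $T$ has the strict order property. Consider the formula
\[
 \psi(z,z';s,t,u,u')\coloneqq(z,z'\in S)\wedge(u\le z)\wedge\neg(u'\le z)\wedge(sz\le z')\wedge(tz'\le z).
\]
Fix $n$, apply Claim~\ref{cl:shuffles} with $m=2n+2$, and rename the two sequences as
\[
 u_1^-\ll u_1^+\ll\cdots\ll u_{n+1}^-\ll u_{n+1}^+,\qquad
 v_1^-\le v_1^+\le\cdots\le v_{n+1}^-\le v_{n+1}^+ .
\]
Choose $s$ with $v_k^-\le su_k^-\le su_k^+\le v_k^+$ for all $k$. For $A\subseteq\{1,\ldots,n\}$, choose $t_A$ such that, for $k\le n$,
\begin{align*}
 u_k^-\le t_Av_k^-\le t_Av_k^+\le u_k^+&\qquad\text{if }k\in A,\\
 u_{k+1}^-\le t_Av_k^-\le t_Av_k^+\le u_{k+1}^+&\qquad\text{if }k\notin A.
\end{align*}
Put $b_A\coloneqq(s,t_A,u_1^-,u_{n+1}^-)$. The pair $(u_k^+,v_k^+)$ satisfies $\psi(z,z';b_A)$ whenever $k\in A$.

Conversely, suppose that $(z,z')$ satisfies $\psi(z,z';b_A)$ for all $A$ in a nonempty family $\mathcal A$ with empty intersection. If $k\le n$ and $u_k^-\le z$, choose $A\in\mathcal A$ with $k\notin A$. Then
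\[
 v_k^-\le su_k^-\le sz\le z',\qquad\text{and so}\qquad u_{k+1}^-\le t_Av_k^-\le t_Az'\le z .
\]
Starting from $u_1^-\le z$, we reach $u_{n+1}^-\le z$, which contradicts $\psi$. Thus $T$ is positively maximal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outside}]
By Proposition~\ref{prop:rees}, it suffices to verify~\eqref{eq:green}. In cases (i) and (ii) this follows from Proposition~\ref{prop:patterns}. In case (iii), Lemma~\ref{lem:sandwich} and commutativity give $\delta_c*\mu=\mu*\delta_c*\mu=\mu$ for all $c\in P(\mu)$. Hence $\pi_2=\mu^{(2)}$ is symmetric, and~\eqref{eq:green} follows as in the proof of Theorem~\ref{thm:semigroup}.
\end{proof}

\end{document}
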